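\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lead}{lead}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
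\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fgg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\As}{\mathrm{As}}

\title{Integral values of Asai periods and optimal norm relations at every determinant level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic \'etale algebra over a $p$-adic field. We determine the ideal of spherical Hecke operators of $\GL_n(E)$ given by integral test data for the Asai period with determinant level $\fp^m$. The result holds over $\Z$, for all $n\ge2$, $m$ and $p$, and also when $E/F$ is ramified. For Hilbert modular forms it turns the containments of Groutides into equalities and removes their auxiliary Tate factors. It also covers the prime $2$, the ramified primes and, in parallel weight two, the prime $\ell$ of the coefficients. At primes dividing the level we prove a containment. Finally, we describe the local factors in tame and wild norm relations between integral Asai--Flach classes.
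\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

The Asai period of a Hilbert modular form governs the local factors in the Euler system of \cite{LLZ}. The test data which give integral cohomology classes form a lattice, introduced in \cite{LSZ}. Groutides \cite{G1} bounded the values of the period on this lattice at good primes. The aim of this paper is to compute these values.

Let $E$ be a real quadratic field of discriminant $\Delta_E$, let $G=\GL_2$ and let $\mathscr G=\mathrm{Res}_{E/\Q}G$. Let $\ff$ be a paritious Hilbert cuspidal newform for $E$ of level $\fn$ and weight $(\underline k,\underline t)\in\Z_{\ge2}^2\times\Z_{\ge0}^2$, and put $w=k_1+2t_1=k_2+2t_2$. Its automorphic representation $\Pi_\ff$ is normalized as in \cite{G1}. Fix a prime $\ell$ and an isomorphism $\CC\simeq\overline\Q_\ell$, and put $\OO=\overline\Z_\ell$. For a finite set of places $S\ni\infty$, the Asai period is
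\[
\ZZ_\ff=\bigotimes_{p\notin S}\ZZ_p,\qquad \ZZ_p(\phi\otimes W)=\lim_{s\to0}\frac{Z(\phi,W,s)}{L_p^{\As}(\Pi_\ff,s)},
\]
where $Z$ is the local zeta integral recalled in \S\ref{ss:zeta}. A pair $(\phi,g)\in\mathcal S(\Q_p^2)\times\mathscr G(\Q_p)$ is \emph{$\OO$-integral of level $U$} if $\phi$ has values in $\vol(\Stab_{G(\Q_p)}(\phi)\cap gUg^{-1})^{-1}\OO$. Let $W_\ff$ be the normalized new vector, which is fixed by the usual group $K_1(\fn)$. For $M$ prime to $S$, let $K_1(\fn)[M]$ be the subgroup where $\det\equiv1\bmod M$. Write $\fj_\ff(M)$ for the $\OO$-module spanned by the numbers $\ZZ_\ff(\Phi\otimes gW_\ff)$, where $\Phi=\otimes\Phi_p$ and every $(\Phi_p,g_p)$ is $\OO$-integral of level $K_1(\fn)[M]_p$.

The first main theorem of \cite{G1} assumes that $M$ is square-free and that $S$ contains all primes dividing $2\ell\Delta_E\Nm\fn$. It shows that these numbers lie in $\OO$. It also shows that they lie in $\prod_{p\mid M}\langle p-1,L_p^{\As}(\Pi_\ff,0)^{-1}\rangle$ after multiplication by an inverse Tate factor for each $p\mid M$ with $\Phi_p(0)\ne0$. We prove the following.

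\begin{theorem}\label{thmA}
Let $S$ be any finite set of places containing $\infty$. If $w>2$ or $\ell\mid\Nm\fn$, assume $\ell\in S$. For every $M=\prod p^{m_p}$ prime to $S$ we have $\fj_\ff(M)=\prod_{p\notin S}\fj_p(m_p)$, for ideals $\fj_p(m)\subseteq\OO$ such that $\fj_p(0)=\OO$ when $p\nmid\Nm\fn$. For $m\ge1$ they satisfy the following.
\begin{enumerate}
\item If $p\nmid\ell\Nm\fn$, then
\[
\fj_p(m)=\big\langle p-1,\ L_p^{\As}(\Pi_\ff,0)^{-1}\big\rangle,
\]
unless $\ell=2$ and $p\mid\Delta_E$. In that case one must add the generator $\frac{p-1}2(1-\alpha_1^2)(1-\alpha_2^2)$, where $\alpha_1,\alpha_2$ are the Satake parameters.
\item If $p=\ell$, then $\fj_\ell(m)$ is generated by the eigenvalues on $\ff$ of the explicit ideal $J_m$ of Theorem \ref{thmB}. If $\ff$ is ordinary at all primes above $\ell$ and $\ell\nmid\gcd(2,\Delta_E)$, then
\[
\fj_\ell(m)=\big\langle \ell^{m-1},\ \EE_\ell(\ff)\big\rangle,
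\]
where $\EE_\ell(\ff)$ is the modified Euler factor \eqref{eq:PE} of the ordinary refinement. If $\ff$ is non-ordinary at some prime above $\ell$, then $\bigcap_m\fj_\ell(m)=0$.
\item If $p\mid\Nm\fn$, then $\fj_p(m)\subseteq\big\langle \tfrac{p-1}{\gcd(2,p-1)},\ L_p^{\As}(\Pi_\ff,0)^{-1}\big\rangle$.
\end{enumerate}
\end{theorem}

Thus the Tate factors are never needed, and one may take $S=\{\infty\}$ when $w=2$ and $\ell\nmid\Nm\fn$. For $w>2$, integrality at $p=\ell$ fails (Remark \ref{rem:sharp}). Part (3) is only a containment: we do not determine the ideal at primes dividing the level.

Parts (1) and (2) come from a local theorem in arbitrary rank. Let $F/\Q_p$ be finite, with prime $\fp$ and residue cardinality $q$, and let $E/F$ now be any quadratic \'etale algebra. Let $\HH$ be the spherical Hecke algebra of $\GL_n(E)$ with coefficients in $\Z$, and put $e_m=(q-1)q^{m-1}$.

\begin{theorem}[Theorems \ref{thm:free}, \ref{thm:formula}, \ref{thm:main} and Corollary \ref{cor:tame}]\label{thmB}
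The lattice of $\Z$-integral test data of level $\GL_n(\OO_E)$ is a free $\HH$-module of rank one, generated by the unramified datum. For $n\ge2$ and $m\ge1$, the traces of the $\Z$-integral data of determinant level $\fp^m$ form the ideal
\[
J_m=e_m\HH+\sum_{\lambda\ \mathrm{regular}}\Z\,d_m(\lambda)\,Q_\lambda+\Big[\tfrac{e_m}2\,B\,\HH\Big],\qquad Q_\lambda=q^{\langle\lambda\rangle}\Sym_n(\alpha^\lambda\EE).
\]
The bracketed term is present exactly when $E/F$ is ramified with discriminant dividing $\fp^m$. The $d_m(\lambda)$ are explicit powers of $p$, and $B$ is an explicit Hecke operator. After inverting $p$, the ideal $J_m$ is generated by $q-1$ and the Asai Euler factor $\PP$, together with $\frac{q-1}2B$ if $E/F$ is ramified and $p$ is odd.
\end{theorem}

The notation is explained in \S\ref{s:not}, \eqref{eq:D} and \eqref{eq:B}. The factor $\EE$ has the shape predicted by Coates and Perrin-Riou \cite{CPR}. Corollary \ref{cor:wild} shows that, for ordinary eigensystems, it generates the ideal of local factors available at all levels $\fp^m$. For all other eigensystems that ideal is zero. This is a wild counterpart of the optimality conjecture of Loeffler treated in \cite{G1,G2}. In Theorem \ref{thm:AF} we apply Theorem \ref{thmB} to Asai--Flach classes. This extends the optimality statement in the second main theorem of \cite{G1} to all primes and all prime powers.

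We now describe the relation with earlier work. For $n=2$, with $E/\Q_p$ unramified and $p$ inverted, freeness and upper bounds for $J_1$ are proved in \cite{G1,G2}, where $\PP$ is also shown to be attained. Integrality for ramified representations of $\GL_2\times\GL_2$, without determinant level, is studied in \cite{G3}. Cai, Fan and Lai \cite{CFL} view integral data as functions on a spherical variety, and express traces by divisibility conditions coming from stabilizers. They obtain tame norm relations by specializing a relative Satake formula at $q=1$. We use these ideas. Wild norm-compatible families are constructed in \cite{LLZ,Loe}, whereas we bound all possible local factors.

For $E=F\times F$, our orbits and Hecke module are the $p$-adic versions of those in \cite{AH,FGT}, and formulas of the type of Theorem \ref{thm:formula} for split groups are due to Sakellaridis \cite{Sak}. We claim no novelty for these ingredients in the split case. Our induction on $n$ is a lattice form of the usual unfolding along the mirabolic subgroup (cf.\ \cite{SV}). The ratio $\EE/\PP$, and a base point like the one in \S\ref{ss:mir}, appear in Wang's comparison of the Asai integral with an open orbit integral \cite{Wan}.

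\tableofcontents

\section{Notation}\label{s:not}

Until \S\ref{s:HMF} we work locally, with $G=\GL_n$ and $K=G(\OO_E)$. We call $E/F$ unramified if it is split or inert. Write $x\mapsto\bar x$ for the conjugation of $E$. Choose $\theta$ with $\OO_E=\OO_F\oplus\OO_F\theta$, taking a uniformizer if $E/F$ is ramified. Put $\tau(a+b\theta)=b$ for $a,b\in F$. Then
\begin{equation}\label{eq:tau}
x=\tau(\theta x)-\bar\theta\tau(x),\qquad \bar x=\tau(\theta x)-\theta\tau(x).
\end{equation}
Hence $\fa\subseteq\tau(\fa)\OO_E$ for every fractional ideal $\fa$. In the ramified case $\tau(\theta^j\OO_E)=\fp^{\lfloor j/2\rfloor}$. For an ideal $\fa$ of $\OO_F$ or $\OO_E$, let $U(\fa)$ be the group of units of that ring congruent to $1$ modulo $\fa$. Put $U_m=U(\fp^m)$. Haar measures on matrix groups give the integral points volume $1$.

\subsection{Weights and Hecke operators}
The letter $\fP$ runs over the maximal ideals of $\OO_E$, and $q_E$ is their common residue cardinality. The group $\Gamma=E^\times/\OO_E^\times=\bigoplus_\fP\Z$ is ordered componentwise. Let $\varpi^\gamma$ represent $\gamma\in\Gamma$, and define $\deg\gamma$ by $|\varpi^\gamma|_E:=|\Nm\varpi^\gamma|_F=q^{-\deg\gamma}$. For $\lambda\in\Gamma^n$ put $\varpi^\lambda=\diag(\varpi^{\lambda_i})$ and
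\[
\deg\lambda=\sum_i\deg\lambda_i,\qquad\langle\lambda\rangle=\sum_i\big(\tfrac{n+1}2-i\big)\deg\lambda_i,\qquad g_i(\lambda)=\lambda_i-\lambda_{i+1}.
\]
We call the $g_i(\lambda)$ the \emph{gaps}, and $\lambda$ \emph{dominant} if they are all $\ge0$. Put $k=\lfloor n/2\rfloor$. Define $\varrho\in\Gamma^n$ by $\varrho_i=n-i$ at each $\fP$, except that $\varrho_i=n-i+1$ if $E/F$ is ramified and $i\le k$. We call $\lambda$ \emph{regular} if $\lambda-\varrho$ is dominant.

The ring $\HH$ has the $\Z$-basis $T_\lambda=\ch(K\varpi^\lambda K)$, for $\lambda$ dominant. It is the polynomial ring on the minuscule operators $T_{j,\fP}$, $1\le j\le n$, with the $T_{n,\fP}$ inverted \cite[Ch.~V]{Mac}. Put $T_{0,\fP}=1$ and $\mathfrak S=\prod_\fP S_n$. We identify $\HH\otimes\CC$ with $\CC[\alpha_{i,\fP}^{\pm1}]^{\mathfrak S}$ by the Satake isomorphism, so that
\begin{equation}\label{eq:Hecke}
\prod_i\big(1-q_E^{(n-1)/2}\alpha_{i,\fP}X\big)=\sum_j(-1)^jq_E^{j(j-1)/2}T_{j,\fP}X^j .
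\end{equation}
Put $\Delta=\prod_\fP\prod_{i<j}(1-\alpha_{j,\fP}/\alpha_{i,\fP})$ and $\Sym_n(R)=\sum_{\sigma\in\mathfrak S}\sigma(R/\Delta)$. For dominant $\mu$, the element $s_\mu=\Sym_n(\alpha^\mu)$ is a Schur function, or a product of two in the split case.

Let $\mathcal Y$ be the following set of monomials $y$, each with a height $\hgt y$ and a constant $q_y$.
\begin{itemize}
\item The monomials $z_i=\prod_\fP\alpha_{i,\fP}^{\mathrm{ord}_\fP(\fp)}$, with height $2i$ and $q_y=q$.
\item The monomials $\alpha_{i,\fP}\alpha_{j,\bar\fP}$ for $i<j$ and all $\fP$, with height $i+j$ and $q_y=q_E$.
\end{itemize}
The group $\mathfrak S$ permutes $\mathcal Y$ and preserves $q_y$. Counting exponents gives $\prod_{\hgt y\le n}y=\alpha^\varrho$. The Euler factor and the modified Euler factor are
\begin{equation}\label{eq:PE}
\PP=\PP_n=\prod_{y\in\mathcal Y}(1-y),\qquad \EE=\EE_n=\prod_{\hgt y>n}(1-y)\prod_{\hgt y\le n}(1-q_y^{-1}y^{-1}).
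\end{equation}
An unramified representation $\Pi$ with Satake parameters $\alpha$ has $L^{\As}(\Pi,s)^{-1}=\PP(q_E^{-s/2}\alpha)$.

\subsection{Test data}
For an open subgroup $U\subseteq K$, let $\II(U)$ be the space of $G(F)$-coinvariants of $\mathcal S(F^n)\otimes C_c^\infty(G(E)/U)$, for the action $h(\phi\otimes\xi)=\phi(-\,h)\otimes\xi(h^{-1}-)$. For a subring $R\subseteq\CC$, we define $R$-integral pairs $(\phi,g)$ of level $U$ as in the introduction. Let $\II(U,R)$ be the $R$-span of the corresponding elements $\phi\otimes\ch(gU)$. Decomposing $\phi$ along its level sets shows that an $R$-integral pair is an $R$-linear combination of $\Z$-integral ones.

Put $K[m]=\{g\in K:\det g\equiv1\bmod\fp^m\OO_E\}$. The trace $\Tr:\II(K[m])\to\II(K)$ sends $\phi\otimes\ch(gK[m])$ to $\phi\otimes\ch(gK)$. In the split case \cite{G1} imposes the congruence on one factor only, which gives the same integral pairs.

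We let $Q\in\HH$ act on $\II(K)$ by $(\phi\otimes\xi)*Q=\phi\otimes(\xi*Q)$. In the convention of \cite{G1} this is the action of $Q'$, where $Q'(g)=Q(g^{-1})$. The unramified datum is $\delta_0=\ch(\OO_F^n)\otimes\ch(K)$.

\section{Local theory}

\subsection{Integral data as functions on lattices}
A \emph{triple} of rank $n$ is $x=(V,v,\Lambda)$, where $V$ is an $n$-dimensional $F$-space, $v\in V$, and $\Lambda$ is an $\OO_E$-lattice in $V_E=V\otimes_FE$. We often omit $V$. We extend $\tau$ to a map $V_E\to V$, and put $L_E=L\otimes_{\OO_F}\OO_E$ for a lattice $L\subset V$. Let $\MM(R)$ be the module of $R$-valued functions on isomorphism classes of triples which are Schwartz in $v$ and supported on finitely many classes of pairs $(V,\Lambda)$.

For $v\ne0$, the \emph{content} of $x$ is the largest $a\in\Gamma$ with $v\in\varpi^a\Lambda$. The group $\Aut(V,\Lambda)$ is compact and open in $\GL(V)$, so its orbits on $V\smallsetminus0$ are compact and open. Hence the characteristic function $\one_x$ lies in $\MM(\Z)$ when $v\neq0$. Moreover, on the support of any $f\in\MM(R)$ the content is bounded below, and each content occurs for finitely many classes.

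For dominant $\mu$, write $\pos(\Lambda_1,\Lambda)=\mu$ if $\Lambda_1$ has a basis $(c_i)$ such that $(\varpi^{-\mu_i}c_i)$ is a basis of $\Lambda$. Then $\HH$ acts on all functions of triples by
\[
(f*T_\mu)(v,\Lambda)=\sum_{\pos(\Lambda_1,\Lambda)=\mu}f(v,\Lambda_1).
\]
For $g\in G(E)$, let $\Lambda_g=\OO_E^ng^{-1}$, a lattice of row vectors. To $\delta=\phi\otimes\xi\in\II(K)$ attach the function
\[
f_\delta(v,\Lambda_g)=\int_{G(F)}\phi(vh)\xi(h^{-1}g)\,dh .
\]
The map $\delta\mapsto f_\delta$ is $\HH$-linear. With $f_0=f_{\delta_0}$ we have
\begin{equation}\label{eq:count}
(f_0*T_\mu)(v,\Lambda)=\#\{\OO_F\text{-lattices }L\subset V:\ v\in L,\ \pos(L_E,\Lambda)=\mu\}.
\end{equation}
Put $D(x)=\det\Aut(x)\subseteq\OO_F^\times$. For an open subgroup $U\subseteq\OO_F^\times$, let $d_U(x)$ be the order of the image of $D(x)$ in $\OO_F^\times/U$. Put $d_m=d_{U_m}$.

\begin{prop}[cf.\ \cite{CFL}]\label{prop:lattice}
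\leavevmode
\begin{enumerate}
\item The map $\delta\mapsto f_\delta$ is an isomorphism $\II(K)\to\MM(\CC)$. For $m\ge0$ it identifies $\Tr\II(K[m],\Z)$ with
\[
\MM_m=\{f\in\MM(\Z):\ d_m(x)\mid f(x)\text{ for all }x\}.
\]
The span of the data with $\phi(0)=0$ corresponds to the functions in $\MM_m$ which vanish at $v=0$.
\item For any $U$, the $\Z$-valued functions $f$, of arbitrary support, with $d_U(x)\mid f(x)$ for all $x$ form an $\HH$-module.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix a double coset $G(F)gK$, and put $C=G(F)\cap gKg^{-1}=\Aut(F^n,\Lambda_g)$. On the corresponding summand, the map is the isomorphism $\phi\mapsto\int_C\phi(-\,h)dh$ from $C$-coinvariants to $C$-invariants.

Put $C_m=C\cap\det^{-1}(U_m)=G(F)\cap gK[m]g^{-1}$. If $(\phi,g)$ is $\Z$-integral of level $K[m]$, then $\phi_1=\int_{C_m}\phi(-\,h)dh$ is $\Z$-valued and $C_m$-invariant. Every such Schwartz function $\phi_1$ arises, from $\phi=\vol(C_m)^{-1}\phi_1$. So the traces are the functions $\sum_{h\in C/C_m}\phi_1(-\,h)$. At a vector $v$, the terms are constant on cosets of the image of $\Stab_C(v)$ in $C/C_m$, which has order $d_m(v,\Lambda_g)$. This gives the divisibility.

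Conversely, let $f$ be $C$-invariant and satisfy the divisibility. Then $f(0)\ch(\Lambda_g\cap F^n)$ is a trace, because $[C:C_m]$ divides $f(0)$. The remainder is a finite $\Z$-linear combination of functions $d_m(v,\Lambda_g)\ch(vC)$ with $v\ne0$. Such a function comes from $\phi_1=\ch(vC_m)$.

(2) Let $x=(v,\Lambda)$, and group the terms of $(f*T_\mu)(x)$ into $\Aut(x)$-orbits. The orbit of $x_1=(v,\Lambda_1)$ contributes $[\Aut(x):A]f(x_1)$, where $A=\Aut(x)\cap\Aut(x_1)$. The image of $\det A$ in $\OO_F^\times/U$ has order dividing $d_U(x_1)$. Hence $d_U(x)$ divides $[\Aut(x):A]d_U(x_1)$.
\end{proof}

\subsection{The mirabolic induction}\label{ss:mir}
Let $x'=(V',v',\Lambda')$ have rank $n-1$. Define a triple $\Sigma x'=(V,v,\Lambda)$ of rank $n$ and content $0$ by
\[
V^*=V'\oplus F\xi,\qquad v|_{V'}=0,\qquad v(\xi)=1,\qquad \Lambda^\vee=\Lambda'\oplus\OO_E(\xi+\theta v').
\]

\begin{lem}\label{lem:Sigma}
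Every triple of content $0$ is isomorphic to some $\Sigma x'$. The maps $h:V'\to V'_1$ induced by inverse transposes of isomorphisms $\Sigma x'\to\Sigma x_1'$ are exactly the linear isomorphisms with
\[
h\Lambda'=\Lambda_1',\qquad hv'\in v_1'+\tau(\Lambda_1').
\]
An automorphism of $\Sigma x'$ inducing $h$ has determinant $(\det h)^{-1}$.
\end{lem}

\begin{proof}
If $x$ has content $0$, some element of $\Lambda^\vee$ takes the value $1$ on $v$. Write it as $\xi+\theta v'$ with $\xi,v'\in V^*$, and take $V'=v^\perp$ and $\Lambda'=\Lambda^\vee\cap V'_E$.

A linear isomorphism taking $v$ to $v_1$ has inverse transpose given by some $h$ on $V'$ and by $\xi\mapsto\xi_1+b$ with $b\in V_1'$. It matches the lattices if and only if $h\Lambda'=\Lambda_1'$ and $b+\theta(hv'-v_1')\in\Lambda_1'$. The remaining claims follow.
\end{proof}

We now define standard triples. Let $V$ have basis $b_1,\dots,b_n$, and put $b_j=0$ and $b_j^*=0$ for other $j$. The lattice $L_0=\bigoplus\OO_Fb_j$ gives $L_{0,E}$ the basis $u_1,\dots,u_n$, with dual basis $u_j^*$, where
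\[
u_{2i-1}=b_{2i-1},\quad u_{2i}=b_{2i}-\theta(b_{2i-1}-b_{2i+1}),\qquad u^*_{2i-1}=b_{2i-1}^*+\theta(b^*_{2i}-b^*_{2i-2}),\quad u_{2i}^*=b_{2i}^*.
\]
For dominant $\lambda$, put $\nu=(\lambda_n,\lambda_1,\lambda_{n-1},\lambda_2,\dots)$ and
\[
x_\lambda=(V,b_1,\Lambda_\lambda),\qquad\Lambda_\lambda=\bigoplus_j\varpi^{-\nu_j}\OO_Eu_j,\qquad\zeta(\lambda)=(-\deg\nu_1,\deg\nu_2,-\deg\nu_3,\dots).
\]
We order the vectors $\zeta(\lambda)\in\Z^n$ lexicographically. The content of $x_\lambda$ is $\lambda_n$. Scaling the lattice by $\varpi^{-a}$ adds $a$ to every $\lambda_i$, so we can usually assume $\lambda_n=0$. In that case put $\lambda'=(-\lambda_{n-1},\dots,-\lambda_1)$. The basis $b'_j=b^*_{j+1}$ of $b_1^\perp$ has $u_j'=u^*_{j+1}$, and $u_1^*=b_1^*+\theta b_1'$. Therefore
\begin{equation}\label{eq:rec}
x_\lambda=\Sigma x_{\lambda'},\qquad\zeta(\lambda)=(0,\zeta(\lambda')).
\end{equation}
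The gaps of $\lambda'$ are $g_{n-2}(\lambda),\dots,g_1(\lambda)$. For $n\ge3$, the one with index $\lfloor(n-1)/2\rfloor$ is $g_k(\lambda)$. In particular, $\lambda'$ is regular if $\lambda$ is.

\begin{prop}\label{prop:tri}
We have $(f_0*T_\lambda)(x_\lambda)=1$. If $\mu\ne\lambda$ and $\zeta(\mu)\le\zeta(\lambda)$, then $(f_0*T_\mu)(x_\lambda)=0$.
\end{prop}

\begin{proof}
Clearly $\pos(L_{0,E},\Lambda_\lambda)=\lambda$. By \eqref{eq:count}, it suffices to show that $L=L_0$ whenever $b_1\in L$ and $\mu=\pos(L_E,\Lambda_\lambda)$ satisfies $\zeta(\mu)\le\zeta(\lambda)$. Assume $\lambda_n=0$. Since $b_1\in L_E\subseteq\varpi^{\mu_n}\Lambda_\lambda$, we have $\mu_n\le0$. The inequality for $\zeta$ then forces $\mu_n=0$. For $n=1$ this gives $L=L_0$.

For $n\ge2$ it gives $\Lambda_\lambda^\vee\subseteq L_E^\vee$. Thus $b_1^*+\theta b_2^*\in L_E^\vee$, which means that $b_1^*,b_2^*\in L^\vee$. As $b_1\in L$, we get $L^\vee=\OO_Fb_1^*\oplus L'$, where $L'=L^\vee\cap b_1^\perp$ contains $b_1'$. Hence
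\[
L_E^\vee=\OO_Eu_1^*\oplus L'_E,\qquad\Lambda_\lambda^\vee=\OO_Eu_1^*\oplus\Lambda_{\lambda'},
\]
and so $\pos(L'_E,\Lambda_{\lambda'})=\mu'$. By \eqref{eq:rec} and induction, $L'=\bigoplus\OO_Fb_j'$. Thus $L=L_0$.
\end{proof}

We also need a decomposition of $x_\lambda$ into blocks. Put $\varepsilon_i=b_{2i-1}-b_{2i+1}$. Since $\nu_1\le\nu_3\le\cdots$, we may replace $u_{2i-1}$ by $\varepsilon_i$ in the definition of $\Lambda_\lambda$. For $i\le k$, identify $F\varepsilon_i\oplus Fb_{2i}$ with $E$ by $\varepsilon_i\mapsto1$ and $b_{2i}\mapsto\theta$. For odd $n$, identify $F\varepsilon_{k+1}$ with $F$. Then $V=E^k$ or $E^k\oplus F$, and $b_1=(1,\dots,1)$. The lattice $\Lambda_\lambda$ is the sum of the blocks
\[
\fa_i\varepsilon_i+\fb_iu_{2i}\quad(i\le k),\qquad \fa_i=\varpi^{-\lambda_{n+1-i}}\OO_E\subseteq\fb_i=\varpi^{-\lambda_i}\OO_E,
\]
together with $\fa_{k+1}\varepsilon_{k+1}$ if $n$ is odd.

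In a block of rank two, the vector $t\in E$ is $t\varepsilon_i+\tau(t)u_{2i}$. Multiplication by $t$ sends $\varepsilon_i$ to this vector and $u_{2i}$ to $\bar tu_{2i}$. So the group $\mathcal T=(\OO_E^\times)^k$ or $(\OO_E^\times)^k\times\OO_F^\times$, acting by multiplication, preserves $\Lambda_\lambda$. By \eqref{eq:tau},
\begin{equation}\label{eq:taublock}
\tau(a\varepsilon_i+bu_{2i})=\tau(a)-\bar b\in E\qquad(a,b\in E).
\end{equation}

For $n\geq2$ put $\fgg_i=\varpi^{g_i(\lambda)}\OO_E$ and $\fd=\tau(\fgg_k)$.

\begin{lem}\label{lem:orbit}
Let $n\ge2$ and $\lambda_n=0$. Suppose that $\fd\subseteq\fp$ and that $\fgg_{n-1}$ lies in every $\fP$; both hold if $\lambda$ is regular. Then every element of $b_1'+\tau(\Lambda_{\lambda'})$ equals $tb_1'$, for some $t$ in the group $\mathcal T$ of $x_{\lambda'}$ with $\det t\in U(\fd)\Nm U(\fgg_{n-1})$.
\end{lem}

\begin{proof}
The ideals attached to $x_{\lambda'}$ are $\fa_i'=\varpi^{\lambda_i}\OO_E\subseteq\fgg_k$, for $i\le k$, and $\fb_i'=\varpi^{\lambda_{n-i}}\OO_E\subseteq\fgg_{n-1}$. By \eqref{eq:taublock}, the given element has coordinates in $1+\fd+\bar\fgg_{n-1}=U(\fd)U(\bar\fgg_{n-1})$ in the blocks of rank two, and in $U(\fd)$ in a block of rank one. Take $t$ with these coordinates.
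\end{proof}

\subsection{Zeta integrals and freeness}\label{ss:zeta}
Fix a character $\psi$ of $F$ of conductor $\OO_F$. Then $\psi_E=\psi\circ\tau$ has conductor $\OO_E$ and is trivial on $F$. We view it as a generic character of $N(E)$, where $N$ is the upper unipotent subgroup. Put $\ee=(0,\dots,0,1)$. For $W$ in the Whittaker model of an irreducible generic representation $\Pi$ of $G(E)$, put
\[
Z(\phi,W,s)=\int_{N(F)\backslash G(F)}W(h)\phi(\ee h)|\det h|_F^s\,dh .
\]
We use the following known result.
\begin{quote}
$(*)$ The integral converges absolutely for $\Re s\gg0$, and $Z(\phi,W,s)/L^{\As}(\Pi,s)\in\CC[q^{\pm s}]$. Here $L^{\As}$ is the Asai factor of the Langlands parameter, or the Rankin--Selberg factor if $E$ is split.
\end{quote}
See \cite{JPSS} in the split case, and \cite{Fli} with \cite[Theorem 5.3]{Mat} for fields; see also \cite{BP}. Let $\ZZ(\phi\otimes W)$ be the value of this quotient at $s=0$.

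For $f\in\MM(\CC)$ define the formal series
\[
Z(f)=\sum_{\mu\text{ dominant}}c_\mu(f)s_\mu,\qquad c_\mu(f)=q^{\langle\mu\rangle}\int_{N(F)\backslash N(E)}f(\ee,\Lambda_{u\varpi^\mu})\psi_E(u)\,du .
\]
The integrand has compact support, as $N(F)\backslash N(E)$ is closed in $G(F)\backslash G(E)$. The triple $(\ee,\Lambda_{u\varpi^\mu})$ has content $\mu_n$. Hence only finitely many terms have $\deg\mu$ below any given bound.

Let $\Pi$ be unramified, with Satake parameters $\alpha$ and normalized spherical vector $W$. By \cite{Shi}, $W(\varpi^\mu)=q^{-\langle\mu\rangle}s_\mu(\alpha)$ for dominant $\mu$, and $W(\varpi^\mu)=0$ otherwise. For $\delta=\phi\otimes\ch(gK)$ and $\Re s\gg0$, Fubini's theorem and the Iwasawa decomposition give
\begin{equation}\label{eq:unfold}
|\det g|_E^{s/2}Z(\phi,gW,s)=\int_{N(F)\backslash G(E)}W(\gamma)f_\delta(\ee,\Lambda_\gamma)|\det\gamma|_E^{s/2}d\gamma=Z(f_\delta)(q_E^{-s/2}\alpha).
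\end{equation}
Since $W|\det|_E^{s/2}$ is a Hecke eigenfunction, it follows that $Z(f*Q)=Z(f)Q$.

For $\delta=\delta_0$, compute the left side of \eqref{eq:unfold} by the Iwasawa decomposition of $G(F)$. This shows that $Z(f_0)$ is $\sum s_\kappa(\alpha_{\fP})s_\kappa(\alpha_{\bar\fP})$, $\sum s_\kappa$ or $\sum s_{2\kappa}$ in the split, inert and ramified cases. Here $\kappa$ runs over the partitions with at most $n$ parts. By the identities of Cauchy and Littlewood \cite[I.4, I.5]{Mac}, $Z(f_0)=\PP^{-1}$ in all three cases.

Define a Fourier transform, which is a bijection of $\MM(\CC)$, by
\[
\widehat f(V^*,v^*,\Lambda^\vee)=\int_Vf(V,v,\Lambda)\psi(v^*(v))\,d_\Lambda v .
\]
Here $d_\Lambda$ gives a lattice $L$ the volume $[\Lambda:L_E]^{-1/2}$, with the generalized index. Transforming each $\ch(L)$ in \eqref{eq:count} gives
\begin{equation}\label{eq:FT}
\widehat{f_0*Q}=f_0*Q^\dagger,
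\end{equation}
where, in rank $r$, the symbol $\dagger$ denotes the substitution $\alpha_{i,\fP}\mapsto q_E^{-1/2}\alpha_{r+1-i,\fP}^{-1}$.

\begin{lem}\label{lem:rec}
Let $f\in\MM(\CC)$ have rank $n\ge2$. Then $f'=f\circ\Sigma$ belongs to $\MM(\CC)$ in rank $n-1$, and
\[
Z(\widehat{f'})=\sum_{\mu_1\ge\dots\ge\mu_{n-1}\ge0}c_{(\mu,0)}(f)\,s_\mu .
\]
\end{lem}

\begin{proof}
The support of $f$ contains finitely many classes of content $0$. So Lemma \ref{lem:Sigma} shows that $f'\in\MM(\CC)$, and that $f'(-,\Lambda')$ is invariant under translation by $\tau(\Lambda')$. The dual of this lattice is $(V')^*\cap(\Lambda')^\vee$. Hence $c_\mu(\widehat{f'})=0$ unless $\mu_{n-1}\ge0$.

For $\gamma\in\GL_{n-1}(E)$, a column vector $v'\in F^{n-1}$ and $g=\left[\begin{smallmatrix}\gamma&\theta v'\\0&1\end{smallmatrix}\right]$, we have $(\ee,\Lambda_g)=\Sigma(v',\Lambda_\gamma^\vee)$. The integral defining $c_{(\mu,0)}(f)$ runs over such $g$, with $\gamma=u\varpi^\mu$ and $u$ in the quotient $N(F)\backslash N(E)$ of rank $n-1$. The character is $\psi_E(u)\psi(v'_{n-1})$. We have $d_{\Lambda_\gamma^\vee}v'=q^{\deg\mu/2}dv'$ and $\langle(\mu,0)\rangle=\langle\mu\rangle+\frac12\deg\mu$. Integrating first over $v'$ gives $c_{(\mu,0)}(f)=c_\mu(\widehat{f'})$.
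\end{proof}

\begin{thm}\label{thm:free}
\leavevmode
\begin{enumerate}
\item The map $Q\mapsto f_0*Q$ is an isomorphism $\HH\to\MM(\Z)\simeq\II(K,\Z)$. Write $Q_f$ for the operator corresponding to $f$.
\item Every triple with $v\ne0$ is isomorphic to exactly one $x_\lambda$.
\item The operator $Q_\lambda$ corresponding to $\one_\lambda=\one_{x_\lambda}$ is $T_\lambda$ plus a combination of $T_\mu$ with $\zeta(\mu)<\zeta(\lambda)$.
\item Let $\Pi$ be irreducible, generic and unramified, with eigensystem $\Theta$ and normalized spherical vector $W$. If $\phi\otimes\ch(gK)=\delta_0*Q$, then $\ZZ(\phi\otimes gW)=\Theta(Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $f\mapsto Z(f)$ is injective. For $n=1$ this holds because $c_\mu(f)=f(x_\mu)$. Let $n\ge2$ and $Z(f)=0$. Lemma \ref{lem:rec} and induction give $f\circ\Sigma=0$, so $f$ vanishes in content $0$. The same applies to each $f*T_{(a,\dots,a)}$. Hence $f$ vanishes for all $v\ne0$, and so $f=0$.

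Next, write $\PP Z(f)=\sum_jR_j$ as a sum of homogeneous symmetric Laurent polynomials. For $\alpha$ in the compact torus, the unramified principal series is irreducible and generic. So $(*)$ and \eqref{eq:unfold} give $R_j(\alpha)=0$ for $j\gg0$. By Baire's theorem, a single bound for $j$ works on a non-empty open subset of the torus, and such a subset is Zariski dense. Hence $Q_f:=\PP Z(f)$ lies in $\HH\otimes\CC$. By injectivity, $f=f_0*Q_f$. Also $Q_{f_0*Q}=Q$. This proves (1) over $\CC$, and (4) follows from \eqref{eq:unfold}.

Let $f$ be $\Z$-valued, and write $Q_f=\sum r_\mu T_\mu$. If some $r_\lambda\notin\Z$, choose such a $\lambda$ with $\zeta(\lambda)$ maximal. Proposition \ref{prop:tri} gives $f(x_\lambda)\in r_\lambda+\Z$, a contradiction. This proves (1).

In the same way, for any $f\ne0$ we have $f(x_\lambda)=r_\lambda$ whenever $\zeta(\lambda)$ is maximal subject to $r_\lambda\ne0$. Taking $f=\one_x$ shows that $x$ is isomorphic to some $x_\lambda$. By Proposition \ref{prop:tri}, $\lambda$ is the unique $\mu$ minimizing $\zeta(\mu)$ subject to $(f_0*T_\mu)(x)\ne0$. This gives (2). Taking $f=\one_\lambda$ now gives (3).
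\end{proof}

\begin{thm}\label{thm:formula}
If $\lambda$ is regular, then $Q_\lambda=q^{\langle\lambda\rangle}\Sym_n(\alpha^\lambda\EE_n)$.
\end{thm}

\begin{proof}
We may assume $\lambda_n=0$. For $n=1$ we have $Z(\one_0)=1$, so $Q_0=\PP_1=\EE_1$.

Let $n\ge2$. By \eqref{eq:rec} and Lemmas \ref{lem:Sigma} and \ref{lem:orbit}, $\one_\lambda\circ\Sigma=\one_{\lambda'}$. Only weights with last entry $0$ occur in $Z(\one_\lambda)$. Since $\Sym_n\circ\Sym_{n-1}=\Sym_n$, Lemma \ref{lem:rec} and \eqref{eq:FT} give
\[
Z(\one_\lambda)=\Sym_n\big(Q_{\lambda'}^\dagger/\PP_{n-1}\big),\qquad\text{so}\qquad Q_\lambda=\Sym_n\big(Q_{\lambda'}^\dagger\cdot\PP_n/\PP_{n-1}\big).
\]
Here $\dagger$ is taken in rank $n-1$, and it commutes with $\Sym_{n-1}$. It sends $q^{\langle\lambda'\rangle}\alpha^{\lambda'}$ to $q^{\langle\lambda\rangle}\alpha^\lambda$. It sends a monomial $y$ of height $h$ to $q_y^{-1}y_1^{-1}$, where $y_1$ has height $2n-h$. The polynomial $\PP_n/\PP_{n-1}$ is the product of $1-y$ over the monomials involving the index $n$. These all have height $>n$, and the product is symmetric in the other indices. Thus $\EE_{n-1}^\dagger\cdot\PP_n/\PP_{n-1}=\EE_n$, and the formula follows by induction.
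\end{proof}

\subsection{Determinants of stabilizers}
From now on $n\ge2$. Put
\begin{equation}\label{eq:D}
D_\lambda=U(\fd)\prod_{i=1}^{n-1}\Nm U(\fgg_i),\qquad d_m(\lambda)=[D_\lambda U_m:U_m].
\end{equation}
If $\lambda$ is regular, then $D_\lambda\subseteq U_1$, so $d_m(\lambda)$ is a power of $p$. Otherwise $D_\lambda\supseteq\Nm\OO_E^\times$.

If $E/F$ is unramified, then $D_\lambda=U_d$, where $d$ is the smallest component of any gap. If $E/F$ is ramified, $p$ is odd and $\lambda$ is regular, then $D_\lambda=U_d$, where $d$ is the minimum of $\lfloor g_k/2\rfloor$ and all $\lceil g_i/2\rceil$. For regular $\lambda$ in these cases, $d_m(\lambda)=q^{\max(0,m-d)}$.

\begin{prop}\label{prop:stab}
We have $D(x_\lambda)=D_\lambda$. The group $D(0,\Lambda_\lambda)$ is $U(\fd)\Nm\OO_E^\times$ if $E/F$ is ramified and $n$ is even, and $\OO_F^\times$ otherwise.
\end{prop}

\begin{proof}
Assume $\lambda_n=0$. By Lemma \ref{lem:Sigma}, $D(x_\lambda)=\det A$, where
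\[
A=\{h\in\Aut(V',\Lambda_{\lambda'}):\ hb_1'\in b_1'+\tau(\Lambda_{\lambda'})\}.
\]

\emph{Lower bounds.} For $n=2$ we have $A=U(\fd)$, which equals $D_\lambda$ because $\fgg_1\subseteq\fd\OO_E$. For $n\ge3$, the group $A$ contains $\Aut(x_{\lambda'})$. By \eqref{eq:taublock} it also contains multiplication by $U(\bar\fgg_{n-1})$ on the first block. So $D(x_\lambda)\supseteq D_{\lambda'}\Nm U(\fgg_{n-1})=D_\lambda$ by induction. The group $D(0,\Lambda_\lambda)$ contains $D_\lambda$ and $\det\mathcal T$, hence it contains the stated group.

\emph{Upper bound for $D(0,\Lambda_\lambda)$.} We may assume that $E/F$ is ramified, $n$ is even and $g_k\ge2$. Then $\tau(\fa_i)\subseteq\fb_i=\bar\fb_i$. So, inside $V=E^k$,
\[
L^\sharp:=\tau(\Lambda_\lambda)=\bigoplus\fb_i,\qquad L^\flat:=\Lambda_\lambda\cap V=\bigoplus\fa_i\subseteq\fd L^\sharp .
\]
Any $h\in\Aut(V,\Lambda_\lambda)$ preserves both lattices. By \eqref{eq:tau} and \eqref{eq:taublock}, $\tau(\theta z)\equiv\bar\theta\cdot\tau(z)\bmod L^\flat$ for $z\in\Lambda_\lambda$, where $\bar\theta$ acts through $V=E^k$. So $h$ is $\OO_E$-linear on $L^\sharp/L^\flat$. Let $h_0$ be the $\OO_E$-linear endomorphism of $L^\sharp$ which agrees with $h$ on an $\OO_E$-basis. Then $(h-h_0)L^\sharp\subseteq\fd L^\sharp$. Hence $\det h\equiv\Nm(\det_Eh_0)\bmod\fd$, as required.

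\emph{Upper bound for $D(x_\lambda)$.} We may assume $n\ge3$ and $\fd\subseteq\fp$. If $\fgg_{n-1}$ lies in every $\fP$, then Lemma \ref{lem:orbit} writes each $h\in A$ as $th_1$, with $\det t\in D_\lambda$ and $h_1\in\Aut(x_{\lambda'})$. We conclude by induction.

Otherwise $D_\lambda=U(\fd)\Nm\OO_E^\times$, which is $\OO_F^\times$ if $E/F$ is unramified. If $E/F$ is ramified, apply the previous step to whichever of $\Lambda_\lambda$ and $\Lambda_{\lambda'}$ has even rank.
\end{proof}

\subsection{Two congruences}
We use two normalizations of the Satake parameters:
\[
A_{i,\fP}=q_E^{(n-1)/2}\alpha_{i,\fP},\qquad a_{i,\fP}=q_E^{(n+1)/2-i}\alpha_{i,\fP}.
\]
By \eqref{eq:Hecke}, $\HH[1/p]=\Z[1/p][A^{\pm1}]^{\mathfrak S}$. Also $\HH$ embeds in the $p$-adic completion $\mathcal A$ of $\Z[a^{\pm1}]$. In $\mathcal A$ we have $T_{j,\fP}\equiv a_{1,\fP}\cdots a_{j,\fP}$ and $\Delta\equiv1$ modulo $q_E$, and $q^{\langle\lambda\rangle}\alpha^\lambda=a^\lambda$. For $y\in\mathcal Y$,
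\begin{equation}\label{eq:y}
y(\alpha)=q_y^{1-n}y(A)=q_y^{\hgt y-n-1}y(a).
\end{equation}
Hence $\PP\in\HH[1/p]$ and $\EE\in\mathcal A$.

\begin{prop}\label{prop:cong}
Let $\lambda$ be regular.
\begin{enumerate}
\item $Q_\lambda\equiv\pm\PP\,s_{\lambda-\varrho}(A)$ modulo $(q-1)\HH[1/p]$.
\item If all components of all gaps of $\lambda-\varrho$ are at least $t\geq 0$, then $Q_\lambda\equiv a^\lambda\EE/\Delta$ modulo $q_E^t\mathcal A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The operator $\Sym_n$ maps $\Z[1/p][A^{\pm1}]$ to $\HH[1/p]$. In the former ring, $q^{\langle\lambda\rangle}\alpha^\lambda\equiv A^\lambda$ and $\EE\equiv\pm A^{-\varrho}\PP$ modulo $q-1$. Now apply Theorem \ref{thm:formula} and the symmetry of $\PP$.

(2) Let $\val$ be the Gauss valuation on $\mathcal A[1/p]$. By \eqref{eq:y},
\[
\val(1-q_y^{-1}y^{-1})=\val(1-y)-\val(y)-\begin{cases}\val(q_y)&\text{if }\hgt y>n,\\0&\text{if }\hgt y\le n.\end{cases}
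\]
For $\sigma\in\mathfrak S$, let $r(\sigma)$ be the sum of $\val(q_y)$ over the $y$ with $\hgt y\le n<\hgt\sigma y$. Then $\val(\sigma\EE)=\val(\PP)-\val(\sigma\alpha^\varrho)-r(\sigma)$. As $\val(\EE)=0$, this reads
\[
\val(\sigma\EE)=-\val(\sigma\alpha^\varrho/\alpha^\varrho)-r(\sigma).
\]

We have $r(\sigma\sigma_1)\le r(\sigma)+r(\sigma_1)$. The simple reflection $(i,i+1)$ at $\fP$ moves at most one monomial from height $\le n$ to height $>n$. In the split case this is $\alpha_{i,\fP}\alpha_{n-i,\bar\fP}$. For a field it is $\alpha_i\alpha_{n-i}$ if $n-i\notin\{i,i+1\}$, and $z_i$ otherwise. Thus $r(\sigma)\le l(\sigma)\val(q_E)$, where $l$ is the length.

On the other hand, $\sigma\Delta$ is a power of $p$ times a unit of $\mathcal A$. Each inversion of $\sigma$ contributes at most $-\val(q_E)$ to its valuation, so $\val(\sigma\Delta)\le-l(\sigma)\val(q_E)$. Therefore
\[
\val\big(q^{\langle\lambda\rangle}\sigma(\alpha^\lambda\EE/\Delta)\big)\ge\val\big(\sigma\alpha^{\lambda-\varrho}/\alpha^{\lambda-\varrho}\big).
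\]
Any $\sigma\ne1$ raises the valuation of some product $\alpha_{1,\fP}\cdots\alpha_{j,\fP}$ by at least $\val(q_E)$, and lowers none. So the right side is at least $t\val(q_E)$. The term with $\sigma=1$ is $a^\lambda\EE/\Delta$.
\end{proof}

\subsection{Ramified extensions}
In this subsection $E/F$ is ramified, with discriminant $\fp^c$. Then $\Nm\OO_E^\times$ has index two in $\OO_F^\times$, and contains $U_m$ if and only if $m\ge c$. We have $c=1$ for odd $p$, and $c\ge2$ for $p=2$. Write $T_j=T_{j,\fP}$. Put $k'=k-1$ for even $n$ and $k'=k+1$ for odd $n$, and define
\begin{equation}\label{eq:B}
B=\begin{cases}(T_0+T_1+\dots+T_n)^2&\text{if $p$ is odd},\\ T_k^{2c-2}(T_k+T_{k'})^2&\text{if }p=2.\end{cases}
\end{equation}
Let $Y$ be the set of classes $x$ with $D(x)\not\subseteq\Nm\OO_E^\times$. By Proposition \ref{prop:stab}, $x_\lambda\in Y$ if and only if $g_k(\lambda)<2c$.

\begin{prop}\label{prop:B}
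Let $Q\in\HH$. Then $f_0*Q$ takes even values on $Y$ if and only if $Q\in\langle2,B\rangle$.
\end{prop}

\begin{proof}
We work in $\HH/2=\mathbf F_2[T_1,\dots,T_{n-1},T_n^{\pm1}]$. Let $I$ be the set of $Q$ such that $f_0*Q$ vanishes on $Y$. It is an ideal, by Proposition \ref{prop:lattice}(2) with $U=\Nm\OO_E^\times$.

Here $\Gamma=\Z$, so $\zeta$ is injective. For $Q\ne0$, let $\lead Q$ be the $\lambda$ with largest $\zeta(\lambda)$ such that $T_\lambda$ occurs in $Q$. The monomial $T_n^{\lambda_n}\prod_{j<n}T_j^{g_j(\lambda)}$ is $T_\lambda$ plus terms which are lower in the dominance order, and these have smaller $\zeta$. So $\lead$ is the leading exponent for a monomial order. In particular $\gamma(Q):=g_k(\lead Q)$, the exponent of $T_k$ in the leading monomial, is additive on products.

The operator $B$ is a product of $2c$ irreducible factors, each with leading monomial $T_k$. Thus $\gamma(B)=2c$. By Proposition \ref{prop:tri}, $f_0*Q$ is $1$ at $x_{\lead Q}$, and vanishes at $x_\mu$ when $\zeta(\mu)>\zeta(\lead Q)$. Hence
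\begin{equation}\label{eq:gamma}
\gamma(Q)\ge2c\quad\text{for all non-zero }Q\in I .
\end{equation}

\emph{Step 1: if $QR\in I$ and $\gamma(R)=0$, then $Q\in I$.} Suppose that $f=f_0*Q$ is non-zero at a point of $Y$. We claim that this point can be taken with $v\ne0$. Indeed, if $(0,\Lambda_\mu)\in Y$, then $(v,\Lambda_\mu)\in Y$ for some $v\ne0$. For even $n$ take $v=b_1$ and use Proposition \ref{prop:stab}. For odd $n$ take $v$ in a block of rank two, so that it is fixed by the factor $\OO_F^\times$ of $\mathcal T$. Scaling $v$ does not change the stabilizer, and $f$ is locally constant, so the claim follows.

Let $f_Y$ be the part of $f$ supported on $Y\cap\{v\ne0\}$. Since the content is bounded below and has finite fibres on the support, there is an $x_\lambda$ in the support of $f_Y$ with $\zeta(\lambda)$ maximal. The point $x=x_{\lambda+\lead R}$ lies in $Y$. By Proposition \ref{prop:lattice}(2), $(f*R)(x)=(f_Y*R)(x)$. This is the sum of the values $(f_0*Q_\mu R)(x)$, over the $x_\mu$ in the support of $f_Y$. By Theorem \ref{thm:free}(3), $\lead(Q_\mu R)=\mu+\lead R$. So only $\mu=\lambda$ contributes, and $(f*R)(x)=1$. This contradicts $QR\in I$.

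\emph{Step 2: $B\in I$.} If $g_k(\lambda)=2c$, then $Q_\lambda\in I$ and $\gamma(Q_\lambda)=2c$. By Step 1, it suffices to find one such $Q_\lambda$ divisible by $B$.

For odd $p$ take $\lambda=\varrho$. Proposition \ref{prop:cong}(1) gives
\[
Q_\varrho\equiv\prod_i(1-A_i^2)\prod_{i<j}(1-A_iA_j)\pmod2,
\]
and the first product is congruent to $B$.

For $p=2$ take $g_k(\lambda)=2c\ge4$ and all other gaps large. Modulo $2$ we have $a_i=T_i/T_{i-1}$, and Proposition \ref{prop:cong}(2) gives
\[
Q_\lambda\equiv T_n^{\lambda_n}\prod_{j<n}T_j^{g_j(\lambda)}\prod_{\substack{i\le j\\i+j=n+1}}(1-a_ia_j)\prod_{\substack{i\le j\\i+j=n}}(1-a_i^{-1}a_j^{-1}).
\]
The unique factor with $i=j$ equals $T_k^{-2}(T_k+T_{k'})^2$, and no other factor has $T_k$ in its denominator. The large gaps clear the other denominators. So $B$ divides $Q_\lambda$.

\emph{Step 3: $I\subseteq\langle B\rangle$.} Suppose that $Q\in I$ is not divisible by $B$. Then $B_1=\gcd(Q,B)$ has $\gamma(B_1)<2c$. The elements $Q/B_1$ and $B/B_1$ are coprime. By Gauss's lemma, the ideal they generate contains some $R\ne0$ which does not involve $T_k$. Then $B_1R\in I$ and $\gamma(B_1R)<2c$, contradicting \eqref{eq:gamma}.
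\end{proof}

\subsection{The ideal of local factors}
Put $J_m=\{Q\in\HH:\delta_0*Q\in\Tr\II(K[m],\Z)\}$. This is an ideal by Proposition \ref{prop:lattice}, and $J_0=\HH$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $m\ge1$. Put $J_m'=\langle e_m,\frac{e_m}2B\rangle$ if $E/F$ is ramified and $m\ge c$, and $J'_m=\langle e_m\rangle$ otherwise. Then
\[
J_m=J_m'+\sum_{\lambda\ \mathrm{regular}}\Z\,d_m(\lambda)\,q^{\langle\lambda\rangle}\Sym_n(\alpha^\lambda\EE).
\]
\end{thm}

\begin{proof}
We identify $J_m$ with $\MM_m$. Call $x$ \emph{singular} if $v=0$, or if $x=x_\lambda$ with $\lambda$ not regular. Every pair $(V,\Lambda)$ is some $(V,\Lambda_\lambda)$, by Theorem \ref{thm:free}(2). So Proposition \ref{prop:stab} gives $D(x)\supseteq\Nm\OO_E^\times$ for singular $x$. Hence $d_m(x)=e_m$, except that $d_m(x)=e_m/2$ if $E/F$ is ramified, $m\ge c$ and $x\notin Y$.

For arbitrary $x$, the number $d_m(x)$ divides $e_m$, and it divides $e_m/2$ under the same three conditions. So Proposition \ref{prop:B} gives $J_m'\subseteq J_m$. Also $d_m(\lambda)\one_\lambda\in\MM_m$. With Theorem \ref{thm:formula}, this proves that $J_m$ contains the right side.

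Conversely, let $f\in\MM_m$. For a class $(V,\Lambda)$, let $\chi_\Lambda\in\MM(\Z)$ be supported on that class and equal there to $\ch(\Lambda\cap V)$. Subtracting the functions $f(0,\Lambda)\chi_\Lambda$, we see that $f$ is a finite $\Z$-linear combination of functions $d_m(0,\Lambda)\chi_\Lambda$ and $d_m(\lambda)\one_\lambda$. If $(0,\Lambda)\notin Y$, then $\chi_\Lambda$ vanishes on $Y$. If $x_\lambda\notin Y$, then so does $\one_\lambda$. By the first paragraph and Proposition \ref{prop:B}, all the terms coming from singular triples lie in $J'_m$.
\end{proof}

\begin{cor}\label{cor:tame}
For $m\ge1$, the ideal $J_m[1/p]$ of $\HH[1/p]$ is $\langle q-1,\PP,\frac{q-1}2\prod_i(1-\alpha_i^2)\rangle$ if $E/F$ is ramified and $p$ is odd. In all other cases it is $\langle q-1,\PP\rangle$.
\end{cor}

\begin{proof}
For regular $\lambda$, the number $d_m(\lambda)$ becomes a unit. Now apply Proposition \ref{prop:cong}(1), including the case $\lambda=\varrho$. For odd $p$ we have $B\equiv\prod(1-\alpha_i^2)\bmod2$. For $p=2$, the number $e_m/2$ is a unit multiple of $q-1$.
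\end{proof}

We turn to the prime $p$ itself. Let $\Theta:\HH\to\overline\Z_p$ be a ring homomorphism. Fix a square root of $q$, and order the Satake parameters at each $\fP$ by increasing valuation. Put $h_{j,\fP}=\val(a_{1,\fP}\cdots a_{j,\fP})$.

The Newton polygon of \eqref{eq:Hecke} lies on or above the strictly convex polygon with vertices $(j,\binom j2\val q_E)$, and $h_{j,\fP}$ is their vertical distance at $j$. So $h_{j,\fP}\ge0$, with equality if and only if $\Theta(T_{j,\fP})$ is a unit. We call $\Theta$ \emph{ordinary} if all $\Theta(T_{j,\fP})$ are units. Then the $a_{i,\fP}$ are units, and $\Theta$ extends to $\mathcal A$. Let $J_m(\Theta)$ be the ideal of $\overline\Z_p$ generated by $\Theta(J_m)$.

\begin{cor}\label{cor:wild}
\leavevmode
\begin{enumerate}
\item If $E/F$ is not wildly ramified, then $J_m\mathcal A=\langle q^{m-1},\EE\rangle$ for $m\ge1$. Hence $J_m(\Theta)=\langle q^{m-1},\Theta(\EE)\rangle$ for ordinary $\Theta$.
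\item For every $E/F$, the ideal $\bigcap_mJ_m(\Theta)$ is $\langle\Theta(\EE)\rangle$ if $\Theta$ is ordinary, and zero otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $J'_m\mathcal A=q^{m-1}\mathcal A$. Let $\lambda$ be regular, with $D_\lambda=U_d$. The formulas after \eqref{eq:D} show that all gaps of $\lambda-\varrho$ are at least $d-1$. By Proposition \ref{prop:cong}(2), $Q_\lambda$ is a unit multiple of $\EE$ modulo $q^{d-1}$. Hence $d_m(\lambda)Q_\lambda\in\langle q^{m-1},\EE\rangle$. Taking $d\ge m$ gives equality.

(2) Fix $t$, and call $\lambda$ \emph{deep} if it satisfies the hypothesis of Proposition \ref{prop:cong}(2). For $\lambda$ not deep, $D_\lambda$ contains an open subgroup which depends only on $t$. So for large $m$, the ideal $J_m$ lies in the ideal generated by $q^t$ and the $Q_\lambda$ with $\lambda$ deep.

If $\Theta$ is ordinary, it follows that $\bigcap_mJ_m(\Theta)\subseteq\bigcap_t\langle q^t,\Theta(\EE)\rangle=\langle\Theta(\EE)\rangle$. Conversely, fix $m$ and take $\lambda$ with very large gaps. Then $d_m(\lambda)=1$, and $\Theta(Q_\lambda)$ is a unit multiple of $\Theta(\EE)$ modulo $e_m$. So $\Theta(\EE)\in J_m(\Theta)$.

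Suppose that $\Theta$ is not ordinary. Expanding $\EE$ gives $Q_\lambda=\sum_\kappa C_\kappa q^{\langle\lambda+\kappa\rangle}s_{\lambda+\kappa}$ for deep $\lambda$ and large $t$. The sum is finite, and the $\kappa$ and $C_\kappa$ do not depend on $\lambda$. For dominant $\mu$, the monomial $\alpha^\mu$ has the least valuation among those in $s_\mu$. Hence
\[
\val\Theta(q^{\langle\mu\rangle}s_\mu)\ge\sum_{j<n,\ \fP}g_j(\mu)_\fP\,h_{j,\fP}.
\]
Some $h_{j,\fP}$ is positive. So $\Theta(Q_\lambda)\to0$ uniformly for deep $\lambda$ as $t\to\infty$, and the intersection is zero.
\end{proof}

\begin{rem}
Let $n=2$ and let $E/F$ be inert. Theorem \ref{thm:formula} gives $Q_{(j,0)}=(1-T_2)R_j$ for $j\ge1$, where
\[
R_0=1-q^{-1},\qquad R_1=T_1-1-qT_2,\qquad R_{j+1}=T_1R_j-q^2T_2R_{j-1}.
\]
So $J_m$ is generated by $e_m$ and the operators $q^{m-j}(1-T_2)R_j$ for $1\le j\le m$. By induction, $R_j\equiv T_1^{j-1}R_1$ modulo $q\langle T_1,q\rangle^{j-2}$ for $j\ge2$. If $\Theta$ is not ordinary, then $\Theta(R_1)$ is a unit, and we obtain
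\[
J_m(\Theta)=\big\langle q^{m-1},\ \Theta\big((1-T_2)T_1^{m-1}\big)\big\rangle .
\]
\end{rem}

\subsection{Local periods of ramified representations}
In this subsection $n=2$ and $\ell\ne p$. We identify $\CC$ with $\overline\Q_\ell$ and put $\OO=\overline\Z_\ell$. Let $\Pi$ be an irreducible generic representation of $G(E)$ which is $\ell$-integral; equivalently, its Langlands parameter has Frobenius eigenvalues in $\OO^\times$. Then $L^{\As}(\Pi,s)^{-1}\in\OO[X]$, where $X=q^{-s}$. Let $W$ be the new vector with $W(1)=1$. Let $K_1\subseteq K$ be its level, and put $K_1[m]=K_1\cap K[m]$.

\begin{lem}\label{lem:asym}
The function $W$ is $\OO$-valued. For each $g\in G(E)$, the function $a\mapsto W(\diag(a,1)g)$ on $E^\times$ is, near $0$, a finite sum of $\OO$-valued eigenfunctions for $\OO_E^\times$.
\end{lem}

\begin{proof}
The split case follows by taking products, so let $E$ be a field. Up to powers of $q_E^{1/2}$, the values $W(\diag(a,1))$ are the coefficients of the standard $L$-factor, so they lie in $\OO$. By \cite{MM}, a Whittaker function of an $\ell$-integral generic representation which is $\OO$-valued on the mirabolic subgroup is $\OO$-valued everywhere. This proves the first claim.

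The second claim is clear if $\diag(\OO_E^\times,1)$ acts on the Jacquet module by a character. The remaining case is a normalized principal series $\mathrm{Ind}(\chi_1,\chi_2)$ with $\chi_1/\chi_2$ ramified. We may assume that $\chi_1$ is ramified. For $f$ in this representation, put $f^\flat(x)=f\left(\left[\begin{smallmatrix}0&-1\\1&x\end{smallmatrix}\right]\right)$. The Jacquet integral $W_f$ satisfies
\begin{equation}\label{eq:Jac}
W_f(\diag(a,1))=\chi_2(a)|a|_E^{1/2}\int_Ef^\flat(x)\psi_E(-ax)\,dx ,
\end{equation}
where the integral is the limit of the integrals over large balls.

Every $\OO$-valued Schwartz function is $f^\flat$ for an $\OO$-valued $f$ supported on the big cell. The Fourier transform permutes the $\OO$-valued Schwartz functions. The function $W(\diag(a,1))\chi_2(a)^{-1}|a|_E^{-1/2}$ is one of them, namely $\ch(\OO_E)$ or $\chi_2^{-1}\ch(\OO_E^\times)$. So $W$, and hence also $gW$, has the form $W_f$ with $f$ valued in $\OO$.

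Outside a large ball, $f^\flat(x)=f(1)(\chi_2/\chi_1)(x)|x|_E^{-1}$. For small $a$, the ball contributes a constant in $\OO$ to the integral in \eqref{eq:Jac}. Outside the ball only one annulus contributes, because $\chi_1/\chi_2$ is ramified. It gives $f(1)(\chi_1/\chi_2)(a)$ times a Gauss integral, which is a constant in $\OO$. Thus $W_f(\diag(a,1))=|a|_E^{1/2}(c_1\chi_1(a)+c_2\chi_2(a))$ for small $a$, with $c_1,c_2\in\OO$.
\end{proof}

\begin{thm}\label{thm:bad}
Let $(\phi,g)$ be $\OO$-integral of level $K_1[m]$. Then $\ZZ(\phi\otimes gW)\in\OO$. If $m\ge1$, then
\[
\ZZ(\phi\otimes gW)\in\big\langle e,\ L^{\As}(\Pi,0)^{-1}\big\rangle,\qquad e=\tfrac{q-1}{\gcd(2,q-1)}.
\]
If moreover $\phi(0)=0$, then $e$ can be replaced by $q-1$.
\end{thm}

\begin{proof}
For a compact open subgroup $C_1\subset G(F)$, the image of $hC_1$ in $N(F)\backslash G(F)$ has volume
\[
\vol(C_1)/\vol(N(F)\cap hC_1h^{-1})\in p^\Z\vol(C_1).
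\]
Each coefficient of the zeta integral is a finite sum over such images. Hence, if $\phi_1$ is $\OO$-valued and $C_1$ fixes both $\phi_1$ and $gW$, then
\begin{equation}\label{eq:series}
Z(\phi_1,gW,s)\in\vol(C_1)\,\OO((X)).
\end{equation}
Put $C=\Stab(\phi)\cap gK_1[m]g^{-1}$. Taking $C_1=C$ gives $Z(\phi,gW,s)\in\OO((X))$. By $(*)$, its quotient by $L^{\As}(\Pi,s)$ lies in $\OO[X^{\pm1}]$. This is the first claim.

Let $m\ge1$, so that $\det C\subseteq U_1$. The function $\vol(C)\phi$ is an $\OO$-linear combination of $\ch(L)$, for a $C$-stable lattice $L\subset F^2$, and of functions $\ch(\ee hC)$ with $h\in G(F)$. The first is not needed if $\phi(0)=0$.

The integral for $\ch(L)$ vanishes unless the central character is trivial on $\OO_F^\times$. In that case apply \eqref{eq:series} with $C_1=\OO_F^\times C$. Reducing determinants modulo $\fp$ shows that $e$ divides $[C_1:C]$. So $\vol(C)^{-1}Z(\ch(L),gW,s)\in e\OO((X))$.

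For $\ch(\ee hC)$, let $P\subset G(F)$ be the stabilizer of $\ee$, and put $U=\det(P\cap hCh^{-1})\subseteq U_1$. The domain of integration is the disjoint union of the images of $\diag(a,1)hC$, for $a\in F^\times/U$. Therefore, for some integers $i$ and $j$,
\[
\vol(C)^{-1}Z(\ch(\ee hC),gW,s)=p^iX^j\,[\OO_F^\times:U]\int_{F^\times}W(\diag(a,1)hg)|a|_F^{s-1}d^\times a .
\]
By Lemma \ref{lem:asym}, the average of $W(\diag(a,1)hg)$ over a small coset of $\OO_F^\times$ lies in $\OO$. Indeed, averaging either fixes or kills each eigenfunction. Since $q-1$ divides $[\OO_F^\times:U]$, almost all coefficients of this series lie in $(q-1)\OO$. All of them lie in $\OO$, by \eqref{eq:series}.

Thus $Z(\phi,gW,s)=Z_1+eZ_2$, with $Z_1\in\OO[X^{\pm1}]$ and $Z_2\in\OO((X))$. If $\phi(0)=0$, this holds with $q-1$ in place of $e$. By $(*)$, the series $Z_2/L^{\As}(\Pi,s)$ is a Laurent polynomial, and its coefficients lie in $\OO$. Now divide by $L^{\As}(\Pi,s)$ and set $X=1$.
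\end{proof}

\section{Periods of Hilbert modular forms}\label{s:HMF}

We return to the global notation of the introduction. For a prime $\fP\nmid\fn$ of $E$, the operator $T_{1,\fP}$ acts on $W_\ff$ by the Hecke eigenvalue $\lambda_\fP(\ff)$, which is an algebraic integer. The operator $T_{2,\fP}$ acts by $\Nm(\fP)^{w-2}$ times a root of unity \cite[\S4]{G1}. For every $p\ne\ell$, the representation $\Pi_{\ff,p}$ is $\ell$-integral, by local-global compatibility for the $\ell$-adic Galois representation of $\ff$ \cite{Car,Tay}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\fj_p(m)$ be the $\OO$-module spanned by the values $\ZZ_p(\phi\otimes gW_{\ff,p})$, for $\OO$-integral pairs $(\phi,g)$ of level $K_1(\fn)[p^m]_p$. For $p\mid\Nm\fn$ outside $S$ we have $p\neq\ell$. So Theorem \ref{thm:bad} gives $\fj_p(m)\subseteq\OO$, as well as part (3).

Let $p\nmid\Nm\fn$ lie outside $S$. Then $p\ne\ell$ or $w=2$, so the eigensystem $\Theta_p$ maps $\HH$ to $\OO$. By Theorem \ref{thm:free}, $\fj_p(m)$ is the ideal generated by $\Theta_p(J_m)$. In particular $\fj_p(0)=\OO$, and the unramified datum gives the value $1$.

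If $p\ne\ell$, then $p\in\OO^\times$, and Corollary \ref{cor:tame} gives part (1). Its third generator is redundant when $\ell$ is odd. If $p=\ell$, then Corollary \ref{cor:wild} gives part (2). Finally, $\ZZ_\ff$ is the product of the local periods, and the local data can be chosen independently. Hence $\fj_\ff(M)=\prod_{p\notin S}\fj_p(m_p)$.
\end{proof}

\begin{rem}\label{rem:sharp}
If $w>2$ and $\ell\nmid\Nm\fn$, the integral pair $(\ch(\Z_\ell^2),\diag(\ell^{-1},\ell^{-1}))$ has period $\ell^{-2(w-2)}$ times a root of unity. So $\ell$ must belong to $S$.

The third generator in part (1) can enlarge the ideal. Suppose that $\ell=2$, $w=2$ and the central character is trivial. Let $\fP\nmid2\fn$ be ramified over $p$, with $\lambda_\fP(\ff)\in\OO^\times$. Then $\alpha_1\alpha_2=1$, so $L_p^{\As}(\Pi_\ff,0)^{-1}=0$. Also $(1-\alpha_1^2)(1-\alpha_2^2)=4-\lambda_\fP(\ff)^2/p$ is a unit. Hence $\fj_p(1)=\frac{p-1}2\OO$.
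\end{rem}

\section{Norm relations for Asai--Flach classes}

Let $\mathscr G^*\subset\mathscr G$ be the subgroup with determinant in $\GL_1$, and let $Y_{\mathscr G^*}$ be its Shimura variety. We use the Asai--Flach map of \cite[\S6.1]{Gro} and \cite[\S5.2]{G1},
\[
\mathcal{AF}:\mathcal S_0(\mathbf A_{\mathrm f}^2,\Q)\otimes C_c^\infty(\mathscr G^*(\mathbf A_{\mathrm f}),\Q)\longrightarrow H^3_{\mathrm{mot}}(Y_{\mathscr G^*},\Q(2)).
\]
Here $\mathcal S_0$ denotes the Schwartz functions vanishing at $0$. We only need that this map is $\mathscr G^*(\mathbf A_{\mathrm f})$-equivariant and factors through the $G(\mathbf A_{\mathrm f})$-coinvariants.

Let $p$ be any prime, and apply the local notation to $E\otimes\Q_p$ with $n=2$. Put $K^*[m]=K[m]\cap\mathscr G^*(\Q_p)$ and $K^*=K^*[0]$. Fix a datum $\delta^p$ away from $p$, of sufficiently small level $K^p$, whose Schwartz functions vanish at $0$. For a datum $\delta$ at $p$, put $z(\delta)=\mathcal{AF}(\delta^p\otimes\delta)$. If $\delta$ has level $K^*[m]$, this is a class on
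\[
Y_{\mathscr G^*}(K^pK^*[m])\simeq Y_{\mathscr G^*}(K^pK^*)\times_\Q\Q(\mu_{p^m});
\]
see \cite[\S5.2]{G1}.

Grade $\HH$ by the quotient of $\Gamma$ by the image of $\Q_p^\times$, giving $T_\lambda$ the class of $\lambda_1+\lambda_2$. Let $\HH^*$ be the part of class zero. Since $\mathrm{SL}_2(\OO_E\otimes\Z_p)$ acts transitively on each $K\varpi^\lambda K/K$, the ring $\HH^*$ is the spherical Hecke algebra of $\mathscr G^*(\Q_p)$ over $\Z$.

\begin{thm}\label{thm:AF}
Let $p$ be any prime and $m\ge1$. Let $\delta$ be a sum of $\Z$-integral data of level $K^*[m]$ for $\mathscr G^*(\Q_p)$, with Schwartz functions vanishing at $0$. Then $\Tr\delta=\delta_0*Q$ for a unique $Q\in\HH^*$, and
\[
\mathrm{norm}^{\Q(\mu_{p^m})}_{\Q}\,z(\delta)=Q'\cdot z(\delta_0).
\]
Modulo $(p-1)p^{m-1}\HH^*$, the operators $Q$ which occur are exactly the $\Z$-linear combinations of the $d_m(\lambda)Q_\lambda$, for $\lambda$ regular of class zero. In particular,
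\[
Q\in\langle p-1,\PP\rangle\subseteq\HH^*[1/p].
\]
If $p\nmid\gcd(2,\Delta_E)$, then also $Q\in\langle p^{m-1},\EE\rangle\subseteq\mathcal A$.
\end{thm}

\begin{proof}
Grade $\MM(\Z)$ by giving the lattice $\Lambda_g$ the class of $\det g$. Then the isomorphism of Theorem \ref{thm:free} is graded. The set $\mathscr G^*(\Q_p)/K^*$ consists of the lattices of class zero. The groups $gK^*[m]g^{-1}$ and $gK[m]g^{-1}$ have the same intersection with $G(\Q_p)$.

By Proposition \ref{prop:lattice}, the traces $\Tr\delta$ are therefore exactly the elements of $\MM_m$ which have class zero and vanish at $v=0$. These are the finite $\Z$-linear combinations of the $d_m(\lambda)\one_\lambda$ with $\lambda$ of class zero. For $n=2$, a weight which is not regular has $\fd=\Z_p$, and hence $d_m(\lambda)=(p-1)p^{m-1}$. This gives the description of $Q$.

By equivariance, the norm of $z(\delta)$ is $z(\Tr\delta)=Q'\cdot z(\delta_0)$. The first containment follows from Proposition \ref{prop:cong}(1) on taking components of class zero, since $\PP$ has class zero. The second is Corollary \ref{cor:wild}(1).
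\end{proof}

\end{document}
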